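\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\title{Products and Finiteness of Crepant Resolutions without Projectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Exam}[Thm]{Example}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\reg}{{\mathrm{reg}}}
\newcommand{\pr}{{\mathrm{pr}}}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\dv}{div}

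\begin{document}
\maketitle

{\em Abstract:}
We prove that every crepant resolution of a product is a product of crepant resolutions, and that a normal variety has only finitely many crepant resolutions. In both statements the resolution may be any complex manifold proper over the variety. The uniqueness theorem of Fu and Namikawa is extended from projective to proper resolutions by varieties. An example shows that it fails for algebraic spaces.\\

{\em Classification:} 14E15, 14E18, 32S45

\section{Introduction}

All varieties are complex. Let $W$ be a normal variety of dimension $n$ with Cartier canonical divisor. A holomorphic map $\phi:U\to W$ from an $n$-dimensional complex manifold is called {\em crepant} if $\phi^{-1}(W_\reg)$ is dense and every local generator of $\omega_W$ pulls back to a form that extends holomorphically and without zeros.

\begin{Def}
(i) A {\em crepant resolution} of $W$ is a crepant map $\pi:Y\to W$ that is proper and bimeromorphic. Two of them are {\em isomorphic} if the natural bimeromorphic map between them is biholomorphic.

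(ii) $\Cr(W)$ is the set of their isomorphism classes. The subsets $\Cr^{\rm proj}(W)\subset\Cr^{\rm var}(W)\subset\Cr(W)$ consist of the projective morphisms and of the proper morphisms of varieties respectively.
\end{Def}

Fu and Namikawa \cite[Theorem 2.2]{FN} proved that $\Cr^{\rm proj}(W_1\times\cdots\times W_k)$ has exactly one element if the $W_i$ and their product are locally $\Q$-factorial and each $W_i$ has a projective crepant resolution whose exceptional locus is an irreducible divisor. They also conjectured that $\Cr^{\rm proj}(W)$ is finite for a symplectic singularity, and proved this for nilpotent orbit closures and in dimension four. The purpose of this paper is to treat both questions with no condition on the singularities or on the resolution.

The projective case is now well understood. By \cite{BCHM}, the set $\Cr^{\rm proj}(W)$ is always finite, and it is described by chambers of the movable cone. Non-projective resolutions are nevertheless plentiful (see \cite{AP}, \cite{Hu}, \cite{KS1}, \cite{KS2}), and Kaplan and Schedler \cite{KS2} single out their finiteness as a basic question. Those that are varieties can be studied with Cox rings \cite{ADHL}, as Hubbard did for hyperpolygon spaces \cite{Hu}. That method uses Zariski open affine charts, so it does not reach algebraic spaces or complex manifolds. In dimension three, analytic models were studied by Koll\'ar \cite{Ko} by means of flops.

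Our first result concerns products.\vspace{0.2cm}

{\bf Theorem (2.2).} For any normal varieties $W_1,\dots,W_k$ with Cartier canonical divisors, taking products gives a bijection
$$\Cr(W_1)\times\cdots\times\Cr(W_k)\longrightarrow\Cr(W_1\times\cdots\times W_k).$$
The same holds for $\Cr^{\rm var}$ and for $\Cr^{\rm proj}$.\vspace{0.2cm}

Thus a product has a unique crepant resolution if and only if each factor has one. Together with a criterion for a single factor, this shows that the resolution of Fu and Namikawa is the only element of $\Cr^{\rm var}$ (Corollary \ref{cor:FN}). Our second result is the following.\vspace{0.2cm}

{\bf Theorem (5.3).} For every normal variety $W$ with Cartier canonical divisor, the set $\Cr(W)$ is finite. Each of its elements is an algebraic space over $W$.\vspace{0.2cm}

In particular the finiteness conjecture of \cite{FN} holds for all proper symplectic resolutions, algebraic or not. The proof does not use the minimal model program. A point of a crepant resolution gives a volume preserving map from a formal disc to $W$. In Sections 3 and 4 we show that such a map is determined, up to reparametrization, by a jet of bounded order. In Section 5 we deduce that a single smooth variety contains all local charts of all crepant resolutions, and that a resolution can select its charts in only finitely many ways.

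In Section 6 we give a threefold that satisfies the hypotheses of Fu and Namikawa and has at least $28$ crepant resolutions. So Corollary \ref{cor:FN} cannot be extended to $\Cr$, and Theorem \ref{thm:fin} is not a statement about varieties only.

Here is an application, to be compared with \cite[Proposition 1.1]{FN}.

\begin{Prop}
A subgroup of finite index in the group of holomorphic automorphisms of $W$ lifts to every crepant resolution of $W$.
\end{Prop}
\begin{proof}
The group acts on the finite set $\Cr(W)$ by composition. Take the kernel of this action.
\end{proof}

Two elementary facts will be used throughout.

(A) If the natural map between two crepant resolutions is holomorphic over an open subset of $W$, it is an isomorphism there. Indeed it is proper, locally biholomorphic and bimeromorphic. In particular a crepant resolution is an isomorphism over $W_\reg$.

(B) If $\Cr(W)\ne\emptyset$, then $W$ has canonical singularities, that is, local generators of $\omega_W$ are regular on every resolution. Indeed holomorphic forms pull back to holomorphic forms under meromorphic maps of manifolds.

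\section{Products}

\begin{Lem}\label{lem:fol}
Suppose that $W$ is canonical and that $\Omega$ generates $\omega_W$. Let $\Phi:M\to W$ be a holomorphic map from a connected complex manifold, which at some point is a submersion to $W_\reg$. Then $\theta=\Phi^*\Omega$ extends holomorphically to $M$. Near a point where $\theta\ne0$ we have $\Phi=\phi\circ\pr$, where $\pr$ is a submersion onto a manifold $U$ with $\ker d\,\pr=\ker\theta$, and $\phi:U\to W$ is crepant.
\end{Lem}
\begin{proof}
The induced map from $M$ to a resolution of $W$ is meromorphic, so $\theta$ is holomorphic. On a dense open set $\theta$ is closed and decomposable, hence it is so everywhere. Where $\theta\neq0$, its kernel is therefore an involutive subbundle of corank $n$. By continuity $\Phi$ is constant along the leaves. Let $\pr$ be a local projection to the space of leaves. Since $\theta=\pr^*\phi^*\Omega$, the map $\phi$ is crepant.
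\end{proof}

The idea that a splitting of the tangent sheaf passes to crepant models appears in Druel's work \cite[Lemma 4.9]{Dr}. For projective resolutions of a product with a smooth factor, see also \cite[Section 3]{KS1}.

\begin{Thm}\label{thm:prod}
Let $W_1,\dots,W_k$ be normal varieties with Cartier canonical divisors. Every crepant resolution $Y$ of $W_1\times\cdots\times W_k$ is isomorphic to a product of crepant resolutions $Y_i\to W_i$, which are unique up to isomorphism. It lies in $\Cr^{\rm var}$ (resp.\ $\Cr^{\rm proj}$) if and only if all the $Y_i$ do.
\end{Thm}
\begin{proof}
We may assume $k=2$. Write $\pi=(\pi_1,\pi_2):Y\to W_1\times W_2$. By (B) the product is canonical, hence so are the factors. Let $\Omega_i$ be a local generator of $\omega_{W_i}$. The forms $\theta_i=\pi_i^*\Omega_i$ are holomorphic, and $\theta_1\wedge\theta_2$ has no zeros. Hence neither $\theta_i$ has zeros, and $\ker\theta_1\cap\ker\theta_2=0$. By Lemma \ref{lem:fol}, $Y$ is covered by open sets of the form $U_1\times U_2$ on which $\pi=\phi_1\times\phi_2$, with $\phi_i:U_i\to W_i$ crepant. We call these sets boxes.

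Let $w\in W_{2,\reg}$ and put $Y_w=\pi_2^{-1}(w)$. Each $\phi_2$ is locally biholomorphic over $W_{2,\reg}$, so the boxes show that $Y_w$ is a manifold and that $Y_w\to W_1$ is crepant. This map is proper, and it is an isomorphism over $W_{1,\reg}$. So it is a crepant resolution. If a box meets $Y_w$, then its map $\phi_1$ lifts to $Y_w$.

We claim that $Y_w$ does not depend on $w$. Let $O\subset W_1$ be open and relatively compact. Cover $\pi^{-1}(\overline O\times\{w\})$ by boxes that meet $Y_w$. By properness they cover $\pi^{-1}(\overline O\times\{w'\})$ for all $w'$ close to $w$. Hence $Y_{w'}\dashrightarrow Y_w$ is holomorphic over $O$, and it is an isomorphism there by (A). Since $W_{2,\reg}$ is connected, all the $Y_w$ are isomorphic over $O$. As $O$ is arbitrary, the claim follows.

Call this resolution $Y_1$. Every box meets some $Y_w$, so $\pi_1$ lifts to $Y_1$ on every box. The lifts are unique and glue to a holomorphic map $Y\to Y_1$. In the same way we get $Y\to Y_2$. The map $Y\to Y_1\times Y_2$ is an isomorphism by (A). The remaining assertions hold because the $Y_i$ are fibres of $\pi_1$ and $\pi_2$.
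\end{proof}

The next criterion can also be approached through Cox rings. We give a direct proof.

\begin{Prop}\label{prop:crit}
Let $\pi:X\to W$ be a projective crepant resolution. If the polar divisor of every rational function on $X$ is $\pi$-nef, then $\pi$ is the only element of $\Cr^{\rm var}(W)$.
\end{Prop}
\begin{proof}
Let $Y$ belong to $\Cr^{\rm var}(W)$. Then $X$ and $Y$ are isomorphic in codimension one. Let $\Gamma\subset X\times_WY$ be the closed graph of $X\dashrightarrow Y$. Take $x\in X$ and choose $y$ with $(x,y)\in\Gamma$.

Let $0\neq a\in\OO_{Y,y}$ and let $D$ be its polar divisor on $X$. By the base point free theorem \cite[Theorem 3.24]{KM}, some multiple $mD$ is $\pi$-free near $\pi(x)$. So there is a rational function $b$ such that $\dv(b)+mD$ is effective over a neighbourhood of $\pi(x)$ and does not contain $x$. The transform of $D$ on $Y$ misses $y$, so $b\in\OO_{Y,y}$. If $x\in D$, then $1/b$ vanishes at $x$. This is impossible, since $\OO_{\Gamma,(x,y)}$ dominates both local rings. Hence $a\in\OO_{X,x}$.

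Thus $\OO_{Y,y}\subset\OO_{X,x}$, and $X\dashrightarrow Y$ is a morphism at every $x$. We conclude by (A).
\end{proof}

\begin{Cor}\label{cor:FN}
For $1\le i\le k$, let $W_i$ be locally $\Q$-factorial, with a projective crepant resolution $\pi_i$ whose exceptional locus is an irreducible divisor $E_i$. Then $\pi_1\times\cdots\times\pi_k$ is the only element of $\Cr^{\rm var}(W_1\times\cdots\times W_k)$.
\end{Cor}
\begin{proof}
By Theorem \ref{thm:prod} we may take $k=1$ and drop the index. The divisor $-E$ is $\pi$-ample \cite[Lemma 2.1]{FN}. The zero and polar divisors of a rational function are linearly equivalent, and one of them, say $D$, does not contain $E$. Then $D=\pi^*\pi_*D-cE$ with $c\ge0$, so $D$ is $\pi$-nef. Apply Proposition \ref{prop:crit}.
\end{proof}

The $\Q$-factoriality of the product was not used. That hypothesis of \cite{FN} was already known to be automatic \cite{BGS}.

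\section{Arcs}

From here until Proposition \ref{prop:atlas}, $W$ is affine and canonical, and $\Omega$ generates $\omega_W$. We fix algebraically independent functions $f_1,\dots,f_n\in\OO(W)$ and write
$$df_1\wedge\cdots\wedge df_n=g\,\Omega,\qquad 0\ne g\in\OO(W).$$
We also fix a projective resolution $\mu:X\to W$, not assumed crepant. Let $X^*\subset X$ be the open set where $\Omega$ does not vanish.

Let $\OO(W)\to B$ be an injective homomorphism of $\C$-algebras into a domain, and let $D_1,\dots,D_n$ be $\C$-derivations of $B$. Put
$$\Omega(D_1,\dots,D_n)=\det(D_if_j)/g\ \in\Frac B.$$
If $\Omega=b\,dz_1\wedge\cdots\wedge dz_n$ with $b,z_j\in\C(W)$, this equals $b\det(D_iz_j)$ by the chain rule.

\begin{Lem}\label{lem:cramer}
If $B$ is Noetherian and normal, then $\Omega(D_1,\dots,D_n)\in B$. If this element is a unit, then every $\C$-derivation $D$ of $B$ agrees on $\OO(W)$ with a $B$-linear combination of the $D_i$.
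\end{Lem}
\begin{proof}
For a prime $\pp$ of height one, $\Spec B_\pp\to W$ lifts to $X$. In \'etale coordinates $z_j$ near the image of the closed point we have $\Omega=b\,dz_1\wedge\cdots\wedge dz_n$ with $b$ regular. The $D_i$ preserve $B_\pp$, so $\Omega(D_1,\dots,D_n)\in B_\pp$. This proves the first assertion.

By Cramer's rule, $Df_j=\sum_ic_iD_if_j$ for all $j$, where
$$c_i=\Omega(D_1,\dots,D_{i-1},D,D_{i+1},\dots,D_n)/\Omega(D_1,\dots,D_n)\in B.$$
A derivation that kills all $f_j$ kills $\C(W)$.
\end{proof}

Let $W_\infty$ and $X_\infty$ be the arc spaces. The centre of an arc is the image of its closed point. For a closed subset $F\subset X$, let $\NN(F)\subset W_\infty$ be the closure of the image of the set of arcs on $X$ centred in $F$.

If $F$ is irreducible with generic point $z$, then $\NN(F)$ is irreducible. Its generic point $\eta_z$ is the image of the generic point $\tilde\eta_z$ of the fibre of $X_\infty\to X$ over $z$. An arc that represents $\eta_z$ is dominant, so it lifts uniquely to $X$, and the lift represents $\tilde\eta_z$.

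We shall use the curve selection lemma of Reguera \cite[Corollary 4.8]{Re} (see also \cite{dFD2}) in the following form.\vspace{0.1cm}

{\em Let $E\subset X$ be a prime divisor with generic point $z$, and let $\NN'\supsetneq\NN(E)$ be an irreducible closed subset of $W_\infty$. Then there are a field $K\supset\C$ and a morphism $\Spec K[[s]]\to\NN'$ that sends the closed point to $\eta_z$ and the generic point into $\NN'\setminus\NN(E)$.}\vspace{0.1cm}

Such a morphism is the same as a wedge $\Spec K[[s,t]]\to W$. The next lemma is a variant of the wedge lifting property behind the theorem of de Fernex and Docampo \cite{dFD1}. Here the divisor has discrepancy zero, but there is no condition on the generic arc of the wedge.

\begin{Lem}\label{lem:wedge}
Let $z\in X^*$ have codimension one. Let $\psi:\Spec K[[s,t]]\to W$ be a wedge whose restriction $\gamma$ to $s=0$ represents $\eta_z$. Then $\psi$ lifts to $X$, and the lift sends the closed point to $z$.
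\end{Lem}
\begin{proof}
Put $B=K[[s,t]]$. The map $\psi^*$ is injective because $\gamma^*$ is. Choose \'etale coordinates $v_1,\dots,v_{n-1},u$ near $z$ such that $u$ defines $\overline{\{z\}}$. Along the lift of $\gamma$ we have
$$v_i=\sum_{j\ge0}v_{ij}t^j,\qquad u=\sum_{j\ge1}u_jt^j,$$
where the $v_{ij},u_j\in K$ are algebraically independent over $\C$. For $i<n$, extend $\partial/\partial v_{i0}$ to a derivation of $K$, and let $D_i$ be the derivation of $B$ obtained by applying it to coefficients. Put $D_n=\partial/\partial t$.

By Lemma \ref{lem:cramer}, $h=\Omega(D_1,\dots,D_n)$ lies in $B$. The $D_i$ commute with reduction modulo $s$. Reducing the identity $gh=\det(D_if_j)$, we see that $h|_{s=0}$ is the same expression computed for $\gamma$. In the coordinates $v_i,u$ it is a unit times $u_1+2u_2t+\cdots$, because $z\in X^*$. Hence $h$ is a unit.

By Lemma \ref{lem:cramer} again, some derivation $\delta=\partial/\partial s-\sum c_iD_i$, with $c_i\in B$, kills $\OO(W)$. It satisfies $\delta s=1$. Consider the ring homomorphism
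$$\rho=\sum_{l\ge0}\frac{(-s)^l}{l!}\,\delta^l:B\to B.$$
It is the identity modulo $s$, it fixes $\ker\delta$, and it kills $s$. So it induces a local homomorphism $\bar\rho:K[[t]]\to B$ with $\psi^*=\bar\rho\circ\gamma^*$. Composing the lift of $\gamma$ with $\Spec\bar\rho$ gives the required lift.
\end{proof}

\begin{Prop}\label{prop:sep}
Let $F\subset X$ be closed and let $z\in X^*\setminus F$ have codimension at most one. Then $\eta_z\notin\NN(F)$.
\end{Prop}
\begin{proof}
We may assume that $F$ is irreducible. Every arc of $\NN(F)$ is centred in $\mu(F)\ne W$. This settles the case where $z$ is the generic point of $X$.

Otherwise put $E=\overline{\{z\}}$ and suppose that $\NN(E)\subset\NN(F)$. The inclusion is strict, because the lifts of the two generic points have different centres. Take a wedge given by the curve selection lemma. By Lemma \ref{lem:wedge}, its generic arc lifts to an arc on $X$ whose centre is $z$ or the generic point of $X$. In the first case the generic arc lies in $\NN(E)$. In the second case it does not lie in $\NN(F)$. Both are contradictions.
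\end{proof}

\section{Crepant discs}

Let $A=\C[[x_1,\dots,x_n]]$, with maximal ideal $\mm$ and derivations $\partial_i=\partial/\partial x_i$. The $\mm$-adic order $\ord$ is a valuation of $\Frac A$, and $\ord\partial_ia\ge\ord a-1$. The initial form $\ini(a)$ of a nonzero $a\in\Frac A$ is a homogeneous rational function. We write $O(L)$ for an element, or a vector of elements, of order at least $L$.

A {\em disc} is a $\C$-morphism $\phi:\Spec A\to W$. It is {\em crepant} if $\phi^*$ is injective and $\Omega(\partial_1,\dots,\partial_n)$ is a unit of $A$. The formal germ of a crepant map at any point is a crepant disc. Let $\FF$ be the set of crepant discs. Fix generators $h_1,\dots,h_d$ of the algebra $\OO(W)$.

\begin{Lem}\label{lem:order}
For each $h\in\C(W)^*$ there is an integer $e(h)$ such that $|\ord\phi^*h|\le e(h)$ for all $\phi\in\FF$.
\end{Lem}
\begin{proof}
Take a resolution on which $\dv(h)$ has simple normal crossing support, and let $m$ bound the absolute values of its coefficients. Near the centre of the valuation $\ord\circ\,\phi^*$ there are \'etale coordinates $z_j$ such that $h$ is a unit times $\prod z_j^{m_j}$, with $|m_j|\le m$. Also $\Omega=b\,dz_1\wedge\cdots\wedge dz_n$ with $b$ regular. Hence
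$$0=\ord\big(\phi^*b\cdot\det(\partial_i\phi^*z_j)\big)\ge\sum_j(\ord\phi^*z_j-1).$$
The orders of the $\phi^*z_j$ are non-negative, so we may take $e(h)=nm$.
\end{proof}

A {\em cylinder} is the set of discs whose reduction modulo some fixed $\mm^N$ lies in a given constructible subset of the finite type scheme $\mathrm{Hom}(\Spec A/\mm^N,W)$.

\begin{Lem}\label{lem:compact}
The set $\FF$ is a cylinder. If it is the union of countably many cylinders, it is the union of finitely many of them.
\end{Lem}
\begin{proof}
If $\det(\partial_i\phi^*f_j)\ne0$, the $\phi^*f_j$ are algebraically independent, so $\phi^*$ is injective. By Lemmas \ref{lem:cramer} and \ref{lem:order}, a disc is therefore crepant exactly when
$$\ord\det(\partial_i\phi^*f_j)=\ord\phi^*g\le e(g).$$
This proves the first assertion.

The variety $W$ and the given cylinders are defined over a countable subfield $k\subset\C$. Discs are the $\C$-points of $\Spec S$ for a countable $k$-algebra $S$. Every point of $\Spec S$ is the image of a $\C$-point, since its residue field is countable. The second assertion follows from the compactness of $\Spec S$ in the constructible topology.
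\end{proof}

Cover $X^*$ by finitely many affine open sets $X_\alpha$ with \'etale coordinates $w_\alpha=(w_{\alpha1},\dots,w_{\alpha n})$. For $\phi\in\FF$, let $J_\alpha(\phi)$ be the Jacobian matrix of $\phi^*w_\alpha$, with entries in $\Frac A$. For a prime $\pp\subset A$ of height one, let $z(\phi,\pp)\in X$ be the image of the closed point under the lift $\Spec A_\pp\to X$.

\begin{Lem}\label{lem:codim1}
The point $z=z(\phi,\pp)$ lies in $X^*$ and has codimension at most one. If $z\in X_\alpha$, then $J_\alpha(\phi)\in GL_n(A_\pp)$.
\end{Lem}
\begin{proof}
For any \'etale coordinates $z_j$ near $z$, write $\Omega=b\,dz_1\wedge\cdots\wedge dz_n$. The elements $\phi^*b$ and $\det(\partial_i\phi^*z_j)$ lie in $A_\pp$ and their product is a unit, so both are units. If $z$ had codimension at least two, we could choose $z_1$ and $z_2$ vanishing at $z$. Modulo $\pp$, the gradients of $\phi^*z_1$ and $\phi^*z_2$ would be multiples of the gradient of a generator of $\pp$. The determinant would then not be a unit.
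\end{proof}

By a {\em differential polynomial} $c$ we mean a fixed polynomial in the series $\phi^*h_1,\dots,\phi^*h_d$ and their partial derivatives. Its value on $\phi$ is written $c(\phi)\in A$.

\begin{Lem}\label{lem:diff}
There are differential polynomials $c_1,c_2,\dots$ and indices $\alpha(1),\alpha(2),\dots$ such that, for every $\phi\in\FF$ and every prime $\pp$ of height one:

(i) if $c_l(\phi)\notin\pp$, then $z(\phi,\pp)\in X_{\alpha(l)}$;

(ii) $c_l(\phi)\notin\pp$ for some $l$.
\end{Lem}
\begin{proof}
Let $a_1,a_2,\dots$ be vectors of $n$ indeterminates each. Taylor expansion of $\phi(x+a_1t+a_2t^2+\cdots)$ defines an arc on $W$ with coefficients in $A[a_1,a_2,\dots]$. The value of a function $P\in\OO(W_\infty)$ on this arc is a polynomial in the $a_j$, whose coefficients are differential polynomials in $\phi$. For each $\alpha$, let $P$ run through a countable set of generators of the ideal of $\NN(X\setminus X_\alpha)$. Let the $c_l$ be all the resulting coefficients, and let $\alpha(l)$ record the index $\alpha$.

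Let $\kappa$ be the residue field of $\pp$. Reduction modulo $\pp$ gives an arc $\gamma$ over $\kappa(a_1,a_2,\dots)$. It factors through $\Spec A_\pp$, so it lifts to an arc $\tilde\gamma$ on $X$ centred at $z=z(\phi,\pp)$. If $z\notin X_\alpha$, then $\gamma\in\NN(X\setminus X_\alpha)$, so all $c_l(\phi)$ with $\alpha(l)=\alpha$ lie in $\pp$. This is (i).

For (ii), choose $\alpha$ with $z\in X_\alpha$. For $j\ge1$, the coefficient of $t^j$ in $w_\alpha(\tilde\gamma)$ is $J_\alpha(\phi)a_j$ plus a polynomial in $a_1,\dots,a_{j-1}$. By Lemma \ref{lem:codim1} these coefficients are algebraically independent over $\kappa$. Hence $\tilde\gamma$ represents $\tilde\eta_z$, and $\gamma$ represents $\eta_z$. By Proposition \ref{prop:sep}, one of the generators $P$ does not vanish at $\gamma$.
\end{proof}

We also need an approximate form of Hartogs' theorem.

\begin{Lem}\label{lem:hartogs}
Let $b_1,b_2\in A$ have order at most $m$ and coprime initial forms. If $\xi\in\Frac A$ satisfies $b_i\xi\in A+O(L)$ for $i=1,2$, then $\xi\in A+O(L-m)$.
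\end{Lem}
\begin{proof}
If $\ord\xi<L-m$, then both $\ini(b_i)\ini(\xi)$ are polynomials, so $\ini(\xi)$ is a polynomial. Subtracting it from $\xi$ preserves the hypothesis and raises the order. Repeat.
\end{proof}

\begin{Thm}\label{thm:det}
There is an integer $N_0\ge2$ such that any two crepant discs that are congruent modulo $\mm^{N_0}$ differ by an automorphism of $A$.
\end{Thm}
\begin{proof}
{\em Step 1: uniform data.} Choose $0\neq q\in\OO(W)$ that is a common denominator of all the $w_{\alpha j}$ and all the ratios $\Omega/(dw_{\alpha1}\wedge\cdots\wedge dw_{\alpha n})$. For $\phi\in\FF$, the entries of $J_\alpha(\phi)$ lie in $(\phi^*q)^{-2}A$, and the inverse of its determinant lies in $(\phi^*q)^{-1}A$. Hence
\begin{equation}\label{eq:inv}
J_\alpha(\phi)^{-1}\ \text{ has entries in }\ (\phi^*q)^{-(2n-1)}A .
\end{equation}
Put $r=(2n+1)e(q)$ and ${\mathfrak a}_m(\phi)=(c_1(\phi)^{2r},\dots,c_m(\phi)^{2r})$.

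Let $\FF_m$ be the set of $\phi\in\FF$ such that ${\mathfrak a}_m(\phi)$ contains two elements of order at most $m$ with coprime initial forms. This is a constructible condition on $c_1(\phi),\dots,c_m(\phi)$ modulo $\mm^{m+1}$, so $\FF_m$ is a cylinder.

Fix $\phi\in\FF$. By Lemma \ref{lem:diff}(ii), for large $m$ the ideal ${\mathfrak a}_m(\phi)$ is the unit ideal or has height at least two. The same is then true of its ideal of initial forms, which therefore contains two coprime homogeneous elements. So $\FF$ is the increasing union of the $\FF_m$. By Lemma \ref{lem:compact}, $\FF=\FF_m$ for some $m$, which we now fix.

Let $\phi,\phi'\in\FF$ be congruent modulo $\mm^N$. Below, $C$ denotes constants that are independent of $\phi$, $\phi'$ and $N$.

{\em Step 2: linearization.} For $h\in\C(W)$ put $\Delta h=\phi'^*h-\phi^*h$. Define a vector field $\xi=\sum\xi_i\partial_i$, with $\xi_i\in\Frac A$, by the equations $\xi(\phi^*f_j)=\Delta f_j$. By Cramer's rule, $\xi=O(N-C)$. We claim that for each fixed $h$,
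\begin{equation}\label{eq:taylor}
\Delta h=\xi(\phi^*h)+O(2N-C).
\end{equation}

Consider $\phi^*\otimes\phi'^*:\C(W)\otimes_\C\C(W)\to\Frac A$. By Lemma \ref{lem:order}, the image of a fixed element is $O(-C)$. The kernel $I$ of the multiplication map to $\C(W)$ is generated by the elements $1\otimes h_i-h_i\otimes1$, whose images are $O(N)$. So the image of a fixed element of $I^2$ is $O(2N-C)$. Since $I/I^2=\Omega^1_{\C(W)}$, the element
$$1\otimes h-h\otimes1-\sum_j\Big(\frac{\partial h}{\partial f_j}\otimes1\Big)(1\otimes f_j-f_j\otimes1)$$
lies in $I^2$. Its image is $\Delta h-\xi(\phi^*h)$, which proves \eqref{eq:taylor}.

{\em Step 3: $\xi$ is almost regular.} Put $\xi^\alpha=J_\alpha(\phi)^{-1}\Delta w_\alpha$. By \eqref{eq:inv}, \eqref{eq:taylor} and Lemma \ref{lem:order},
$$\xi=\xi^\alpha+O(2N-C).$$
By \eqref{eq:inv}, the vector $\xi^\alpha$ has the denominator $(\phi^*q)^{2n}\phi'^*q$, whose order is at most $r$. So it has a pole of order at most $r$ along any prime of height one.

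Let $l\le m$, and put $\alpha=\alpha(l)$, $c=c_l(\phi)$ and $c'=c_l(\phi')$. By Lemmas \ref{lem:diff}(i) and \ref{lem:codim1}, $\xi^\alpha$ is regular at every prime of height one that does not contain $cc'$. Hence $(cc')^r\xi^\alpha\in A^n$. Since $c'=c+O(N-C)$ and $\xi=O(N-C)$, we get
$$c^{2r}\xi\in A^n+O(2N-C).$$
It follows that $b\xi\in A^n+O(2N-C)$ for all $b\in{\mathfrak a}_m(\phi)$. As $\phi\in\FF_m$, Lemma \ref{lem:hartogs} gives $\zeta\in A^n$ with $\xi=\zeta+O(2N-C)$. In particular $\zeta=O(N-C)$.

{\em Step 4: Newton iteration.} For large $N$, the substitution $\sigma:x\mapsto x+\zeta$ is an automorphism of $\Spec A$. By Taylor's formula and \eqref{eq:taylor},
$$(\phi\sigma)^*h_i=\phi^*h_i+\zeta(\phi^*h_i)+O(2N-C)=\phi'^*h_i+O(2N-C).$$
So the crepant disc $\phi'\sigma^{-1}$ is congruent to $\phi$ modulo $\mm^{2N-C}$. If $N$ exceeds a fixed bound, then $2N-C>N$, and we can repeat the argument indefinitely with $\phi'\sigma^{-1}$ in place of $\phi'$. The successive automorphisms tend to the identity. Their composites therefore converge to an automorphism that carries $\phi'$ to $\phi$.
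\end{proof}

\begin{Exam}
{\rm The integer $N_0$ cannot be bounded in terms of $n$. On the threefold $y_1y_2=y_3^2-y_4^{2k}$, consider the two crepant discs
$$\big(x_1,\ x_2(x_1x_2\pm2x_3^k),\ x_1x_2\pm x_3^k,\ x_3\big).$$
They are congruent modulo $\mm^k$, but $y_1$ divides $y_3-y_4^k$ on only one of them.}
\end{Exam}

\section{Finiteness of crepant resolutions}

We use three further published results.

(a) Popescu's theorem \cite{Po}: a regular homomorphism of Noetherian rings is a filtered colimit of smooth ones.

(b) Artin's theorem \cite{Ar}: a formal solution of a system of analytic equations can be approximated to any order by convergent solutions. In particular, two germs of manifolds over $W$ that are formally isomorphic over $W$ are analytically isomorphic over $W$.

(c) The flattening theorem \cite[I, 5.2.2]{RG}: if a morphism of finite type to a variety is flat over a dense open set, then its strict transform is flat after a blow-up of the base with centre outside that set.

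We say that a disc {\em occurs} in a crepant map $V\to W$ if it is isomorphic over $W$ to the formal germ of $V$ at some point.

\begin{Lem}\label{lem:count}
There are countably many crepant morphisms $V_j\to W$ from smooth affine varieties such that every crepant disc occurs in one of them.
\end{Lem}
\begin{proof}
Let $W_k$ be a model of $W$ over a countable subfield $k\subset\C$. The homomorphism $k\to A$ is regular. By (a), each homomorphism $\OO(W_k)\to A$ factors through a smooth $k$-algebra of finite type. Up to isomorphism there are only countably many morphisms from smooth affine $k$-schemes of finite type to $W_k$. So there are countably many dominant morphisms $\Phi:M\to W$, from smooth complex varieties, such that every crepant disc has the form $\Phi\circ\lambda$ for one of them.

Fix $\Phi$ and put $\theta=\Phi^*\Omega$. Let $p\in M$ be a point with $\theta(p)\ne0$, and write $\Phi=\phi\circ\pr$ near $p$ as in Lemma \ref{lem:fol}, with $\pr$ mapping to $U$. Choose a smooth affine locally closed subvariety $V_p\ni p$ of dimension $n$ on which $\theta$ has no zeros. Then $\pr:V_p\to U$ is locally biholomorphic at $p$, and $V_p\to W$ is crepant. Choose a neighbourhood $M_p$ of $p$ so small that the germs of $U$ at all points of $\pr(M_p)$ are germs of $V_p$. Countably many $M_p$ cover $\{\theta\ne0\}$.

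If $\Phi\circ\lambda$ is a crepant disc, then $\lambda^*\theta$ is a volume form. So $\lambda$ sends the closed point into one of these $M_p$, and $\pr\circ\lambda$ is an isomorphism onto a formal germ of $U$. Hence the disc occurs in $V_p$.
\end{proof}

\begin{Prop}\label{prop:atlas}
There is a crepant morphism $\Phi:V\to W$, where $V$ is a finite disjoint union of smooth affine varieties, in which every crepant disc occurs. Write $p\sim p'$ if the analytic germs $(V,p)$ and $(V,p')$ are isomorphic over $W$. Then $\sim$ is a constructible subset of $V\times V$.
\end{Prop}
\begin{proof}
By Theorem \ref{thm:det}, a crepant disc occurs in $V_j$ if and only if its reduction modulo $\mm^{N_0}$ factors through a closed embedding $\Spec A/\mm^{N_0}\to V_j$. These embeddings form a variety. By Chevalley's theorem, the crepant discs occurring in $V_j$ form a cylinder. By Lemmas \ref{lem:count} and \ref{lem:compact}, finitely many $V_j$ suffice.

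By Theorem \ref{thm:det} and (b), $p\sim p'$ holds if and only if two such embeddings, centred at $p$ and $p'$, have the same composite with $\Phi$. This condition is constructible, again by Chevalley's theorem.
\end{proof}

\begin{Thm}\label{thm:fin}
Let $W$ be any normal variety with Cartier canonical divisor. Then $\Cr(W)$ is finite, and every crepant resolution of $W$ is the analytification of a smooth algebraic space over $W$.
\end{Thm}
\begin{proof}
By (B) we may assume that $W$ is canonical. A resolution is determined by its restrictions to a finite open cover of $W$. Algebraic structures on these restrictions glue, since a birational map of smooth algebraic spaces that is biholomorphic is an isomorphism. So we may assume that $W$ is affine with trivial canonical sheaf. Let $\Phi:V\to W$ be as in Proposition \ref{prop:atlas}.

For a crepant resolution $\pi:Y\to W$, let $V_Y$ be the set of $p\in V$ such that $(V,p)$ is isomorphic over $W$ to a germ of $Y$. This set is open in the classical topology and is a union of $\sim$-classes. The local isomorphisms are unique, so they glue to a locally biholomorphic map $\lambda_Y:V_Y\to Y$ over $W$. This map is surjective by Proposition \ref{prop:atlas} and (b). If $V_Y=V_{Y'}$, then $Y\dashrightarrow Y'$ is locally $\lambda_{Y'}\circ\lambda_Y^{-1}$, so $Y$ and $Y'$ are isomorphic. It remains to show that there are finitely many possibilities for $V_Y$.

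The map $\Phi$ is \'etale over $W_\reg$. By (c) there is a blow-up $Z\to W$, which is an isomorphism over $W_\reg$, such that the closure $\widetilde V\subset V\times_WZ$ of $\Phi^{-1}(W_\reg)$ is flat over $Z$. The map $\nu:\widetilde V\to Z$ is then quasi-finite, and open in the classical topology. The projection $\widetilde V\to V$ is surjective. For $z\in Z$, put
$$Q_z=\{p\in V:(p,z)\in\widetilde V\}.$$

We claim that $Q_z\cap V_Y$ is exactly one $\sim$-class of $Q_z$. Choose points $z_i\in W_\reg\subset Z$ tending to $z$, and put $y_i=\pi^{-1}(z_i)$. Since $\pi$ is proper, we may assume that the $y_i$ converge to some $y\in Y$. Write $y=\lambda_Y(p)$ and lift the $y_i$ to points $p_i\to p$. Then $(p_i,z_i)\in\widetilde V$, so $p\in Q_z\cap V_Y$. Now let $p'\in Q_z\cap V_Y$. Since $\nu$ is open, there are points $(p_i',z_i)\in\widetilde V$ tending to $(p',z)$. For large $i$ we have $\lambda_Y(p_i')=y_i$, so $\lambda_Y(p')=y$. Hence $p'\sim p$, which proves the claim.

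By Noetherian induction, partition $Z$ into finitely many smooth connected locally closed subvarieties $S$ with the following two properties. First, $\widetilde V_S=\nu^{-1}(S)_{\rm red}$ is finite \'etale over $S$. Second, the relation $\sim$ cuts out a union of connected components of $\widetilde V_S\times_S\widetilde V_S$. The partition does not depend on $Y$.

The set $G=\{(p,z)\in\widetilde V_S:p\in V_Y\}$ is open in $\widetilde V_S$. Let us show that it is closed. Take $(p,z)\in\widetilde V_S\setminus G$. By the claim there is a point $(p',z)\in G$, and $p\not\sim p'$. Move $z$ slightly in $S$ and follow the two local sections of $\widetilde V_S$ through these points. The second section stays in $G$, and the two stay inequivalent. By the claim, the first stays outside $G$.

Thus $G$ is a union of connected components of $\widetilde V_S$. So $V_Y$ is a union of some members of a fixed finite list of constructible sets, namely the images in $V$ of the components of all the $\widetilde V_S$. This proves finiteness.

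Being constructible and open, $V_Y$ is Zariski open. The closed submanifold $V_Y\times_YV_Y$ of $V_Y\times V_Y$ is the closure of $\Phi^{-1}(W_\reg)\times_W\Phi^{-1}(W_\reg)$, so it is algebraic. It is an \'etale equivalence relation, and its quotient is an algebraic space over $W$ whose analytification is $Y$.
\end{proof}

\begin{Cor}
A variety with symplectic singularities has only finitely many proper symplectic resolutions up to isomorphism, even among complex manifolds.
\end{Cor}
\begin{proof}
The top power of the symplectic form generates the canonical sheaf, so a symplectic resolution is crepant.
\end{proof}

\begin{Rem}
{\rm The proof of finiteness applies equally to crepant resolutions of a classical open subset $O$ of an affine $W$. One uses the connected components of the parts of the $\widetilde V_S$ lying over $O$. When $O$ is cut out by a ball around a point $w$, the number of these components is bounded independently of the radius, as in any semialgebraic family. Hence the analytic germ $(W,w)$ also has finitely many germs of crepant resolutions.

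Smoothness of the resolution is essential to our method. We do not know whether finiteness holds for singular crepant models in the category of algebraic spaces.}
\end{Rem}

\section{An example}

In this section we show that varieties cannot be replaced by algebraic spaces in Corollary \ref{cor:FN}. The construction is classical: one flops a line on an exceptional cubic surface.

\subsection{The variety}

Let $F_3$ and $F_4$ be forms of degrees $3$ and $4$ in four variables. Assume that they define smooth surfaces in $\PP^3$ that meet transversally. Put
$$W=\{F_3+F_4=0\}\subset\C^4 .$$
At a singular point of $W$, Euler's identity gives $3F_3+4F_4=0$, hence $F_3=F_4=0$. By transversality the origin is the only singular point, so $W$ is normal.

The quotient $\OO(W)/(F_3)$ is the homogeneous coordinate ring of a smooth connected complete intersection curve, so $F_3$ is a prime element. Projection from the origin identifies $W\setminus\{F_3=0\}$ with $\PP^3\setminus\{F_3F_4=0\}$, the inverse being $[v]\mapsto-F_3(v)v/F_4(v)$. The class group of the latter variety is ${\mathbb Z}/(3,4)=0$. Hence $W$ is factorial.

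Let $\pi:X\to W$ be the blow-up of the origin. Its exceptional divisor $E$ is the smooth cubic surface $\{F_3=0\}$, so $X$ is smooth. Since the origin is a triple point of a hypersurface in $\C^4$, the resolution $\pi$ is crepant. By Corollary \ref{cor:FN}, $\Cr^{\rm var}(W)=\{\pi\}$.

\subsection{The other resolutions}

Let $\ell$ be one of the $27$ lines on $E$. Both $N_{\ell/E}$ and $\OO_X(E)|_\ell$ have degree $-1$, so $N_{\ell/X}\cong\OO(-1)^{\oplus2}$. Blow up $\ell$ and contract the exceptional quadric along its other ruling. This gives a complex manifold $X_\ell$.

The map to $W$ is constant on the quadric, so it descends to $X_\ell$. It is a crepant resolution, because $X$ and $X_\ell$ agree in codimension one. The indeterminacy locus of $X\dashrightarrow X_\ell$ is $\ell$, so $X$ and the $X_\ell$ are pairwise non-isomorphic. Thus the $X_\ell$ are algebraic spaces that are not varieties.

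By Theorems \ref{thm:prod} and \ref{thm:fin}, the set $\Cr(W^k)$ is finite and has at least $28^k$ elements. Exactly one of them is a variety.

\begin{thebibliography}{BCHM}

\bibitem[ADHL]{ADHL} I. Arzhantsev, U. Derenthal, J. Hausen, A. Laface, {\em Cox rings}, Cambridge Univ. Press, 2015.

\bibitem[AP]{AP} M. Arbo, N. Proudfoot, {\em Hypertoric varieties and zonotopal tilings}, arXiv:1511.09138.

\bibitem[Ar]{Ar} M. Artin, {\em On the solutions of analytic equations}, Invent. Math. 5 (1968), 277--291.

\bibitem[BCHM]{BCHM} C. Birkar, P. Cascini, C. Hacon, J. McKernan, {\em Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010), 405--468.

\bibitem[BGS]{BGS} S. Boissi\`ere, O. Gabber, O. Serman, {\em Sur le produit de vari\'et\'es localement factorielles ou $\Q$-factorielles}, arXiv:1104.1861.

\bibitem[dFD1]{dFD1} T. de Fernex, R. Docampo, {\em Terminal valuations and the Nash problem}, Invent. Math. 203 (2016), 303--331.

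\bibitem[dFD2]{dFD2} T. de Fernex, R. Docampo, {\em Differentials on the arc space}, Duke Math. J. 169 (2020), 353--396.

\bibitem[Dr]{Dr} S. Druel, {\em A decomposition theorem for singular spaces with trivial canonical class of dimension at most five}, arXiv:1606.09006.

\bibitem[FN]{FN} B. Fu, Y. Namikawa, {\em Uniqueness of crepant resolutions and symplectic singularities}, Ann. Inst. Fourier 54 (2004), 1--19; arXiv:math/0306091.

\bibitem[Hu]{Hu} A. Hubbard, {\em All crepant resolutions of hyperpolygon spaces via their Cox rings}, arXiv:2406.04117.

\bibitem[KS1]{KS1} D. Kaplan, T. Schedler, {\em Crepant resolutions of stratified varieties via gluing}, arXiv:2311.07539.

\bibitem[KS2]{KS2} D. Kaplan, T. Schedler, {\em Nonprojective crepant resolutions of quiver varieties}, arXiv:2505.08624.

\bibitem[Ko]{Ko} J. Koll\'ar, {\em Flops}, Nagoya Math. J. 113 (1989), 15--36.

\bibitem[KM]{KM} J. Koll\'ar, S. Mori, {\em Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

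\bibitem[Po]{Po} D. Popescu, {\em General N\'eron desingularization and approximation}, Nagoya Math. J. 104 (1986), 85--115.

\bibitem[RG]{RG} M. Raynaud, L. Gruson, {\em Crit\`eres de platitude et de projectivit\'e}, Invent. Math. 13 (1971), 1--89.

\bibitem[Re]{Re} A. J. Reguera, {\em A curve selection lemma in spaces of arcs and the image of the Nash map}, Compositio Math. 142 (2006), 119--130; corrigendum, ibid. 157 (2021), 641--648.

\end{thebibliography}

\end{document}
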